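# Poisson's equation and almost sure limit theorems: the product condition, the Dedecker–Rio criterion, and exact Lyapunov criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glynn and Infanger gave Lyapunov conditions for the central limit theorem (CLT) and the law of the iterated logarithm (LIL) for countable Markov chains. They suggested that the key requirement is integrability of $fg$, where $g$ solves Poisson's equation for $f$. We prove that, for any ergodic chain and any solution with integrable increments, integrability of $(fg)^+$ gives a martingale approximation with almost sure error $o(\sqrt n)$. No irreducibility or regeneration is needed. We deduce the LIL, the almost sure invariance principle and the quenched functional CLT under the Dedecker–Rio criterion, even with convergence weakened to boundedness. We also give Lyapunov conditions that are necessary and sufficient for this approximation and for the LIL.

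## 1. Introduction

### 1.1 Setting

Let $P$ be a Markov kernel on a standard Borel space, with invariant probability $\pi$. Let $(X_n)_{n\in\mathbb Z}$ be the stationary chain, with law $\mathbb P$, and put $\mathcal F_n=\sigma(X_k:k\le n)$. We assume only that this stationary sequence is ergodic. We write $\mathbb P_x$ for the law of the chain started at $x$. Functions are measurable and finite $\pi$-a.e., and relations between them hold $\pi$-a.e.

Fix $f\in L^1(\pi)$ with $\pi f=0$, and put $S_n=\sum_{k=0}^{n-1}f(X_k)$. A *solution* is a function $g$ with $P|g|<\infty$ and $g-Pg=f$. Each solution gives a decomposition
$$S_n=M_n+g(X_0)-g(X_n),\qquad M_n=\sum_{k=1}^nD_k,\quad D_k=g(X_k)-Pg(X_{k-1}).\tag{1}$$

When $P|u|<\infty$, let $\Gamma u(x)=\int (u(y)-Pu(x))^2P(x,dy)$. We say that

- $u$ has *finite energy* if $\pi(\Gamma u)<\infty$;
- $u$ is *tame* if $\mathbb E|u(X_1)-u(X_0)|<\infty$.

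Integrable functions are tame, and so are solutions of finite energy. A tame solution is unique up to an additive constant (Section 2). Thus tameness excludes the badly behaved solutions in [GI, Example 1].

We consider the following properties, for some $\sigma\in[0,\infty)$.

- **CLT:** $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$ under $\mathbb P$.
- **Quenched functional CLT:** for $\pi$-a.e. $x$, under $\mathbb P_x$, the process $(S_{\lfloor nt\rfloor}/\sqrt n)_{0\le t\le1}$ converges in law to $\sigma$ times Brownian motion.
- **LIL:** $\limsup_n \pm S_n/\sqrt{2n\log\log n}=\sigma$ a.s., for both signs.
- **ASIP** (almost sure invariance principle): on an enlarged space there are i.i.d. $N(0,\sigma^2)$ variables $\zeta_k$ with $S_n-\sum_{k=1}^n\zeta_k=o(\sqrt{n\log\log n})$ a.s. This implies the LIL, including Strassen's functional form.
- **MA** (martingale approximation): there is a finite-energy solution, and $S_n-M_n=o(\sqrt n)$ a.s.

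If $g$ has finite energy, then $M_n$ has the first four properties with $\sigma^2=\pi(\Gamma g)$. The LIL and ASIP for stationary ergodic $L^2$ martingale differences are classical; see [Sto, C1]. The quenched statement follows from the martingale functional CLT [HH], because Birkhoff's theorem gives convergence of the conditional variances and the conditional Lindeberg condition $\mathbb P_x$-a.s., for a.e. $x$. Hence **MA implies all the other properties**.

### 1.2 Previously known results

**Lyapunov conditions.** Consider an irreducible countable chain and $f=F-\pi F$. Glynn and Infanger [GI, Theorems 7 and 8] prove the CLT and LIL when there are $v_1,v_2\ge0$ with $Pv_i<\infty$ such that, outside a finite set,
$$Pv_1\le v_1-(|F|+1),\qquad Pv_2\le v_2-(|F|+1)v_1.\tag{GI}$$
This weakens the criterion of Glynn and Meyn [GM], which forces $g\in L^2(\pi)$. Condition (GI) is sufficient but not necessary.

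**Irreducible chains.** Regeneration gives exact criteria in terms of cycle variables; see Glynn and Whitt [GW1, GW2] and Chen [Ch]. Recently Brown, Rosenthal and Zhou [BRZ, Theorem 2.1] proved that, for a $\phi$-irreducible aperiodic chain, the CLT holds if and only if there is a finite-energy solution.

**General ergodic chains.** A finite-energy solution always gives the CLT, by (1). It need not give the functional CLT or the LIL, even if it is integrable (Volný and Samek [VS]). Giraudo [Gi] obtains the LIL if, in addition, $g\in L^r$ and $g(X_1)-g(X_0)\in L^{r/(r-1)}$ for some $1<r<2$.

There are three standard projective criteria for the functional CLT, and none implies another [DV, Du]. Under the two $L^2$ criteria, those of Hannan and of Maxwell and Woodroofe, the LIL was proved by Cuny [C1, C2]; see also [ZW]. The third is the $L^1$ criterion of Dedecker and Rio [DR]: $f\in L^2(\pi)$ and
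$$f\sum_{k=1}^nP^kf\quad\text{converges in }L^1(\pi).\tag{DR}$$
Dedecker, Merlevède and Peligrad [DMP] proved the quenched functional CLT under the stronger condition $\sum_k\pi|fP^kf|<\infty$. Further sufficient conditions are in [BPP]. Rio [R] proved the ASIP under a strong mixing condition that implies this summability. To my knowledge, neither the LIL nor the quenched CLT was known for general ergodic chains under (DR).

### 1.3 New results

**Theorem 1 (product condition).** *Let $g$ be a tame solution.*

*(a) Suppose that $\pi((fg)^+)<\infty$. Then $f\in L^2(\pi)$, $fg\in L^1(\pi)$, and MA holds with*
$$\sigma^2=\pi(\Gamma g)=2\pi(fg)-\pi(f^2).$$
*In particular, the quenched functional CLT, the LIL and the ASIP hold.*

*(b) Under the same hypothesis, $n^{-1}\mathbb E_x\max_{k\le n}(S_k-M_k)^2\to0$ for $\pi$-a.e. $x$ and in $L^1(\pi)$.*

*(c) If $p>1$ and $\pi((fg)^+|g|^{p-2})<\infty$, then $S_n-M_n=o(n^{1/p})$ a.s.*

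Here and below, integrands such as $(fg)^+|g|^{p-2}$ are $0$ where $g=0$. Section 7 shows that these moment conditions are sharp.

Theorem 1 contains the results of Glynn and Infanger and strengthens their conclusion. Indeed, (GI) gives $\pi((|F|+1)(v_1+1))<\infty$ and a solution with $|g|\le C(v_1+1)$ [GI, Theorem 1 and Proposition 2]. So $g$ and $fg$ are integrable. By Hölder's inequality, Theorem 1 also contains the result of [Gi] quoted above.

**Theorem 2 (projective criterion).** *Let $f\in L^2(\pi)$ and $G_tf=\sum_{k\ge0}t^kP^kf$. Suppose that*
$$\liminf_{t\uparrow1}\pi\big((f\,G_tf)^+\big)<\infty.\tag{2}$$
*Then there is a tame solution with $fg\in L^1(\pi)$, so all conclusions of Theorem 1(a),(b) hold. Condition (2) holds whenever*
$$\sup_n\pi\Big|f\sum_{k=1}^nP^kf\Big|<\infty,\tag{3}$$
*and in particular under (DR).*

**Corollary.** *Let $(Y_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of centred $L^2$ variables, adapted to a filtration $(\mathcal G_k)$. Suppose that*
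$$\sup_n\|Y_0\,\mathbb E(Y_1+\dots+Y_n\mid\mathcal G_0)\|_1<\infty.$$
*Then its partial sums differ by $o(\sqrt n)$ a.s. from a martingale with stationary ergodic $L^2$ increments. They therefore satisfy the LIL and the ASIP.*

To see this, apply Theorem 2 to the chain $X_k=(Y_k,Y_{k-1},\dots)$. The hypothesis passes from $\mathcal G_0$ to $\sigma(X_0)$ by Jensen's inequality.

Next come the exact criteria. Call $V\ge0$ a *Lyapunov function* if $PV<\infty$ and there are a measurable set $K$, a function $W\ge0$ and a constant $b$ such that
$$PV\le V\ \text{ on }K^c,\qquad PW\le W-\Gamma V-\mathbf 1_K(PV)^2+b.\tag{L}$$
The set $K$ need not be finite or small. Put
$$\psi(v)=v\sqrt{\log\log(v\vee e^e)},\qquad v\ge0.$$

**Theorem 3 (exact criteria for every ergodic chain).**

*(a) For any function $q\ge0$, the following are equivalent:*

- *$q(X_n)=O(\sqrt n)$ a.s.;*
- *$q(X_n)=o(\sqrt n)$ a.s.;*
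- *$q\le V$ for some Lyapunov function $V$.*

*(b) Let $g$ be a finite-energy solution. Then MA holds if and only if $|g|\le V$ for some Lyapunov function $V$.*

*(c) For such a $g$, the following are equivalent:*

- *$S_n=O(\sqrt{n\log\log n})$ a.s.;*
- *the LIL;*
- *the ASIP;*
- *$|g|\le\psi(V)$ for some Lyapunov function $V$.*

By [BRZ], the assumption on $g$ costs nothing for $\phi$-irreducible aperiodic chains that satisfy the CLT. In the setting of [GI], Poisson's equation can be replaced entirely by drift inequalities.

**Theorem 4 (exact drift criteria for countable chains).** *Let the chain be countable, irreducible and positive recurrent, and fix a nonempty finite set $K$. Consider real functions $V_+,V_-$ and nonnegative functions $U,W$, with $P(V_+^2+V_-^2+U^2+W)<\infty$, such that on $K^c$*
$$\begin{gathered}PV_+\le V_+-f,\qquad PV_-\le V_-+f,\qquad PU\le U,\\ PW\le W-\Gamma V_+-\Gamma V_--\Gamma U.\end{gathered}\tag{4}$$

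*(a) The CLT holds if and only if such functions exist.*

*(b) The LIL holds if and only if they exist with $V_\pm\ge-\psi(U)$.*

*(c) MA holds if and only if they exist with $V_\pm\ge0$.*

*In (a) and (c) one may take $U=0$.*

Part (a) is a drift reformulation of the known regenerative criterion, included for comparison. The new parts are (b) and (c). Unlike (GI), the system (4) uses $f$ with its sign, so it detects cancellation.

The main idea of the paper is to estimate how often $g(X_n)$ *crosses* a dyadic band, rather than how often it lies above a level. The crossing rate is controlled by the drift $f$ inside the band, even when $g$ is not integrable.

## 2. An energy identity and a crossing estimate

In this section $u$ is tame. Put $h=u-Pu$, $Z_k=u(X_k)$ and $\Delta_k=Z_k-Z_{k-1}$. Then $\mathbb E(\Delta_1\mid\mathcal F_0)=-h(X_0)$, so $h\in L^1(\pi)$.

For every Lipschitz function $\varphi$,
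$$\mathbb E[\varphi(Z_1)-\varphi(Z_0)]=0.\tag{5}$$
For bounded $\varphi$ this is stationarity. In general, truncate $\varphi$ at $\pm m$ and use dominated convergence, with dominating variable $\operatorname{Lip}(\varphi)|\Delta_1|$.

Write $[a,b]$ for the segment between $a$ and $b$, in either order. If $\varphi'$ is absolutely continuous, Taylor's formula reads
$$\varphi(b)-\varphi(a)-\varphi'(a)(b-a)=\int_{[a,b]}\varphi''(t)\,|b-t|\,dt.\tag{6}$$
Put $B_p=\int_{[Z_0,Z_1]}|t|^{p-2}|Z_1-t|\,dt$. In particular $B_2=\Delta_1^2/2$.

**Lemma 5.** *For $p>1$, the following identity holds in $[0,\infty]$:*
$$(p-1)\,\mathbb EB_p+\pi\big((uh)^-|u|^{p-2}\big)=\pi\big((uh)^+|u|^{p-2}\big).$$

*Proof.* Define $\varphi_m(0)=0$ and $\varphi_m'(t)=\operatorname{sgn}(t)(|t|\wedge m)^{p-1}$. By (5) and (6),
$$(p-1)\,\mathbb E\int_{[Z_0,Z_1]}|t|^{p-2}\mathbf 1_{\{|t|<m\}}|Z_1-t|\,dt=\pi(\varphi_m'(u)h).$$
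The function $\varphi_m'(u)h$ is integrable. Move its negative part to the left, and apply monotone convergence to each of the three terms. ∎

Taking $h=0$ and $p=2$ shows that a tame harmonic function satisfies $u(X_1)=u(X_0)$ a.s. By ergodicity it is constant. This proves the uniqueness stated in Section 1.1.

The next lemma is a variant of Doob's upcrossing argument.

**Lemma 6.** *Let $Y_0,\dots,Y_n$ be adapted and $[0,1]$-valued. The probability that this sequence takes both values $0$ and $1$ is at most*
$$\sum_{k<n}\mathbb E\big|\mathbb E(Y_{k+1}-Y_k\mid\mathcal F_k)\big|.$$

*Proof.* Let $\alpha$ be the first index with $Y_\alpha\in\{0,1\}$. Let $\beta$ be the first later index with $Y_\beta=1-Y_\alpha$. Each is $\infty$ if there is no such index.

Set $H_k=1-2Y_\alpha$ for $\alpha\le k<\beta$, and $H_k=0$ otherwise. Then $H_k$ is $\mathcal F_k$-measurable and $|H_k|\le1$. The sum $\sum_{k<n}H_k(Y_{k+1}-Y_k)$ equals $|Y_{\beta\wedge n}-Y_\alpha|$ if $\alpha\le n$, and $0$ otherwise. It is therefore at least $\mathbf 1_{\{\beta\le n\}}$. Take expectations. ∎

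**Proposition 7.** *If $p>1$ and $\pi((uh)^+|u|^{p-2})<\infty$, then $u(X_n)=o(|n|^{1/p})$ a.s. as $n\to\pm\infty$.*

*Proof.* By Lemma 5, both $\mathbb EB_p$ and $\pi(|h||u|^{p-1})$ are finite.

Fix a $C^2$ function $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $[-1,1]$ and $\theta=1$ outside $(-2,2)$. Let $c$ bound $|\theta'|$ and $|\theta''|$. For $j\ge0$ put $\theta_j(t)=\theta(2^{-j}t)$. The derivatives of $\theta_j$ vanish outside $\{2^j<|t|<2^{j+1}\}$, and these sets are disjoint. Hence
$$\sum_j2^{jp}|\theta_j'(t)|\le c|t|^{p-1},\qquad \sum_j2^{jp}|\theta_j''(t)|\le2c|t|^{p-2}.$$

Let $e_j=\mathbb E|\mathbb E(\theta_j(Z_1)-\theta_j(Z_0)\mid\mathcal F_0)|$. By (6),
$$e_j\le\pi|\theta_j'(u)h|+\mathbb E\int_{[Z_0,Z_1]}|\theta_j''(t)||Z_1-t|\,dt.$$
Consequently
$$\sum_j2^{jp}e_j\le c\,\pi(|h||u|^{p-1})+2c\,\mathbb EB_p<\infty.\tag{7}$$

Fix an integer $N\ge1$ and put $n_j=\lfloor N2^{jp}\rfloor$. Apply Lemma 6 to $(\theta_j(Z_k))_{|k|\le n_j}$. By stationarity,
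$$\mathbb P\Big(|Z_0|\le2^j,\ \max_{|k|\le n_j}|Z_k|\ge2^{j+1}\Big)\le2n_je_j.$$
These bounds are summable by (7). Since $Z_0$ is finite, the Borel–Cantelli lemma shows that a.s. $\max_{|k|\le n_j}|Z_k|<2^{j+1}$ for all large $j$.

If $n_{j-1}<|k|\le n_j$, then $2^{j+1}\le4(|k|/N)^{1/p}$. Thus $\limsup_{|k|\to\infty}|Z_k|/|k|^{1/p}\le4N^{-1/p}$ a.s. Let $N\to\infty$. ∎

## 3. Proof of Theorem 1

Use the notation of Section 2 with $u=g$ and $h=f$. Part (c) follows from Proposition 7 and (1).

**Part (a).** Lemma 5 with $p=2$ gives $fg\in L^1(\pi)$ and $\mathbb E\Delta_1^2=2\pi(fg)$. Since $f(X_0)=-\mathbb E(\Delta_1\mid\mathcal F_0)$, the decomposition $\Delta_1=D_1-f(X_0)$ is orthogonal in $L^2$. Therefore
$$\pi(\Gamma g)+\pi(f^2)=2\pi(fg)<\infty.$$
Part (c) with $p=2$ now gives MA.

**Part (b).** Fix an integer $L\ge1$, and put
$$I_k=\mathbf 1_{\{|Z_{k-1}|\vee|Z_k|>L\}},\qquad \rho_k=\big(|fg|(X_{k-1})+\Delta_k^2+D_k^2\big)I_k,\qquad A_n(x)=\sum_{k=1}^n\mathbb E_x\rho_k.$$
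For a.e. $x$, under $\mathbb P_x$, identity (1) holds, the $\rho_k$ are integrable, and the $\Delta_k$ and $D_k$ are square integrable. Fix such an $x$. Put $a=g(x)$ and
$$R_n=\max_{k\le n}|Z_k-a|=\max_{k\le n}|S_k-M_k|.$$

Define $\Phi$ by $\Phi(a)=0$ and
$$\Phi'(t)=\operatorname{sgn}(t-a)\min\{|t-a|,(|t|-L)^+\}.$$
The function $\Phi'$ is the median of $t-a$ and $\pm(|t|-L)^+$, so it is 1-Lipschitz. It vanishes on $[-L,L]$ and satisfies $|\Phi'(t)|\le\min\{|t|,|t-a|\}$.

The set of $t\in[a,y]$ with $|\Phi'(t)|\le s$ has length at most $s+2(L+s)$. Hence
$$\Phi(y)\ge\int_0^\infty(|y-a|-2L-3s)^+ds=\tfrac16\big((|y-a|-2L)^+\big)^2.$$
It follows that $R_n^2\le8L^2+12\max_{k\le n}\Phi(Z_k)$.

By (6) and $\Delta_k=D_k-f(X_{k-1})$,
$$\Phi(Z_k)-\Phi(Z_{k-1})\le\Phi'(Z_{k-1})D_k+\rho_k.$$
For $k\le n$ we have $|\Phi'(Z_{k-1})|\le R_nI_k$. Davis's inequality [Da] states that $\mathbb E\max_{m\le n}|\sum_{k\le m}d_k|\le C_0\,\mathbb E(\sum_{k\le n}d_k^2)^{1/2}$ for martingale differences $d_k$, with an absolute constant $C_0$. Together with Cauchy–Schwarz, it gives
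$$\mathbb E_x\max_{m\le n}\Big|\sum_{k=1}^m\Phi'(Z_{k-1})D_k\Big|\le C_0\,(\mathbb E_xR_n^2)^{1/2}A_n(x)^{1/2}.$$

So the finite number $r=\mathbb E_xR_n^2$ satisfies $r\le8L^2+12A_n+12C_0\sqrt{rA_n}$. Therefore
$$\mathbb E_xR_n^2\le16L^2+(24+144C_0^2)A_n(x).$$

We have $\pi(A_n)=n\mathbb E\rho_1$. Also $A_n/n\to\mathbb E\rho_1$ a.e., by Hopf's pointwise ergodic theorem for $P$. Finally, $\mathbb E\rho_1\to0$ as $L\to\infty$, by dominated convergence. This proves both assertions. ∎

## 4. Proof of Theorem 2

Since $G_tf=(1-t)\sum_{n\ge0}t^n\sum_{k=0}^nP^kf$, condition (3) implies (2). Assume (2). We may suppose that $f\ne0$.

**Step 1: bounds.** We use resolvents, as in [KV]. Put $g_t=G_tf\in L^2(\pi)$. Then
$$t(g_t-Pg_t)=f-(1-t)g_t.\tag{8}$$
Multiplying by $g_t$ and integrating gives
$$\tfrac t2\,\mathbb E\big(g_t(X_1)-g_t(X_0)\big)^2+(1-t)\pi(g_t^2)=\pi(fg_t).\tag{9}$$
In particular $\pi(fg_t)\ge0$, so $\pi|fg_t|\le2\pi((fg_t)^+)$.

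By (2), (8) and (9), there are $t_j\uparrow1$ and $C<\infty$ such that the functions $u_j=g_{t_j}$ satisfy
$$\pi|fu_j|\le C,\qquad \|u_j(X_1)-u_j(X_0)\|_2\le C,\qquad u_j-Pu_j\to f\ \text{ in }L^2(\pi).\tag{10}$$
For the last assertion, note that $\|(1-t)g_t\|_2^2\le(1-t)\pi(fg_t)$.

**Step 2: compactness.** The properties (10) are preserved by passing to subsequences and to Cesàro means. They are also preserved by replacing each $u_j$ with a finite convex combination of $u_j,u_{j+1},\dots$.

Komlós's theorem [Ko] says that a bounded sequence in $L^1$ of a finite measure has a subsequence whose Cesàro means converge a.e. to a finite limit. Apply it to the measure $|f|\,d\pi$. We may then assume that $u_j$ converges a.e. on $\{f\neq0\}$.

Next use weak compactness in $L^2(\mathbb P)$ and Mazur's lemma. After taking convex combinations as above, and then a subsequence, we may also assume that $u_j(X_1)-u_j(X_0)$ converges in $L^2$ and a.s. These operations preserve the convergence on $\{f\ne0\}$.

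**Step 3: convergence on the whole space.** Let $H$ be the set where $u_j$ has a finite limit. Since the increments converge a.s., we have $\mathbf 1_H(X_0)=\mathbf 1_H(X_1)$ a.s. Also $\pi(H)\ge\pi(f\ne0)>0$. By ergodicity, $\pi(H)=1$.

Put $g=\lim_j u_j$. Then $g(X_1)-g(X_0)$ is the $L^2$ limit of the increments, so $g$ is tame. Conditioning on $X_0$ and using (10) gives $g-Pg=f$. Fatou's lemma gives $\pi|fg|\le C$. ∎

## 5. Proof of Theorem 3

We first record two standard facts, with proofs that do not use irreducibility. The second is the filling scheme of Chacon and Ornstein.

**Lemma 8.**

*(a) If $W\ge0$ and $(PW-W)^+\in L^1(\pi)$, then $W-PW\in L^1(\pi)$.*

*(b) If $h\ge0$ and $\pi h<b<\infty$, there is an a.e. finite $W\ge0$ with $PW\le W-h+b$.*

*Proof.* (a) Jensen's inequality gives $P(W\wedge m)\le(PW)\wedge m$. Hence $\pi(W\wedge m-(PW)\wedge m)\le0$. The integrands are bounded below by $-(PW-W)^+$, so Fatou's lemma applies.

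(b) Put $W_0=0$ and $W_{n+1}=(h-b+PW_n)^+$. These integrable functions increase to a limit $W=(h-b+PW)^+$, with values in $[0,\infty]$. With $C_n=\{W_{n+1}>0\}$,
$$\pi W_n\le\pi W_{n+1}\le\pi(\mathbf 1_{C_n}(h-b))+\pi W_n.$$
Letting $n\to\infty$ gives $\pi(\mathbf 1_{\{W>0\}}(h-b))\ge0$. Since $\pi(h-b)<0$, we get $\pi(W=0)>0$.

The set $\{W<\infty\}$ is absorbing, because $PW\le W+b$. It has positive measure, so it has full measure by ergodicity. ∎

### 5.1 A Lyapunov function is $o(\sqrt n)$ along the chain

Let $V$ satisfy (L). Lemma 8(a), applied to $W$, shows that $\Gamma V$ and $\mathbf 1_K(PV)^2$ are integrable.

Put $h=V-PV$. Since $h^-\le\mathbf 1_KPV\in L^1(\pi)$, Lemma 8(a) applied to $V$ gives $h\in L^1(\pi)$. As $V$ also has finite energy, it is tame.

Take the functions $\varphi_m$ from the proof of Lemma 5, with $p=2$. Since $\varphi_m''\le1$,
$$P(\varphi_m(V))\le\varphi_m(PV)+\tfrac12\Gamma V.$$
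With (5), this gives $\pi(\varphi_m(V)-\varphi_m(PV))\le\frac12\pi(\Gamma V)$.

On $[0,\infty)$ the function $\varphi_m$ is increasing and $0\le\varphi_m(t)\le t^2/2$. So the integrand is at least $-\frac12\mathbf 1_K(PV)^2$. Fatou's lemma shows that $V^2-(PV)^2$ is integrable. Finally,
$$Vh^+\le(V^2-(PV)^2)^+.$$
Proposition 7 with $p=2$ therefore gives $V(X_n)=o(\sqrt n)$ a.s.

### 5.2 Construction of a Lyapunov function

Assume that $q(X_n)=O(\sqrt n)$ a.s. We construct a Lyapunov function $V\ge q$. This will complete the proof of part (a).

**Step 1: reversing time.** The fact proved in this step is due to O'Brien [OB]. For some $c$, the events
$$H_m=\{q(X_{m+n})^2\le c(n+1)\text{ for all }n\ge0\}$$
have positive probability. By the ergodic theorem, a.s. for every large $n$ there is $m\in[n,2n]$ such that $H_{-m}$ occurs. This gives $q(X_{-n})^2\le c(n+1)$. Consequently the event
$$J=\{q(X_{-n})^2\le c'(n+1)\text{ for all }n\ge0\}\in\mathcal F_0$$
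has probability tending to $1$ as $c'\to\infty$.

Choose $c'$, $\delta>0$ and a set $K$ with $\pi(K)>0$ such that $\mathbb P(J\mid X_0=x)\ge\delta$ for $x\in K$. If a state $z$ has positive mass, we may take $K=\{z\}$ by choosing $c'$ large.

**Step 2: excursion maxima are square integrable.** Put
$$\tau=\inf\{n\ge1:X_n\in K\},\qquad \xi=\max_{1\le n\le\tau}q(X_n).$$
Let $J'=J\cap\{X_0\in K\}$, and let $\nu\ge1$ be the first time at which the shifted path belongs to $J'$. Then $\tau\le\nu$. For $1\le n\le\nu$ we have $q(X_n)^2\le c'(\nu-n+1)$, so $\xi^2\le c'\nu$.

Kac's return time formula gives $\mathbb E[\nu;J']=1$. By the Markov property at time $0$,
$$\delta\,\mathbb E[\xi^2;X_0\in K]\le\mathbb E[\xi^2;J']\le c'.\tag{11}$$

**Step 3: the function $V$.** Let $T=\inf\{n\ge0:X_n\in K\}$ and
$$V(x)=\mathbb E_x\max_{0\le n\le T}q(X_n).$$
Then $V\ge q$, with equality on $K$, and $PV(x)=\mathbb E_x\xi$. Hence $PV\le V$ on $K^c$, and $\pi(\mathbf 1_K(PV)^2)<\infty$ by (11).

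It remains to show that $V$ is finite a.e. and has finite energy. We work under $\mathbb P^K=\mathbb P(\,\cdot\mid X_0\in K)$, with expectation $\mathbb E^K$ and $L^2$ norm $\|\cdot\|$. Kac's occupation formula states that, for $w\ge0$,
$$\pi w=\pi(K)\,\mathbb E^K\sum_{k=0}^{\tau-1}w(X_k).\tag{12}$$

For $1\le k\le\tau$ put $m_k=\max_{k\le i\le\tau}q(X_i)$. On $\{1\le k\le\tau\}$,
$$V(X_k)=\mathbb E^K(m_k\mid\mathcal F_k)\le\mathbb E^K(\xi\mid\mathcal F_k).\tag{13}$$
By (12), $V$ is finite a.e.

For $1\le k<\tau$ set $a_k=m_k-m_{k+1}$, and for $k\ge\tau$ set $a_k=0$. Then $a_k\ge0$, $\sum_ka_k\le\xi$, and
$$A:=\sum_{1\le k<\tau}(V-PV)(X_k)=\sum_{k\ge1}\mathbb E^K(a_k\mid\mathcal F_k).$$
We use the standard dual form of Doob's inequality. For every nonnegative $\eta\in L^2$,
$$\mathbb E^K(\eta A)=\mathbb E^K\sum_ka_k\,\mathbb E^K(\eta\mid\mathcal F_k)\le\mathbb E^K\Big[\xi\sup_k\mathbb E^K(\eta\mid\mathcal F_k)\Big]\le2\|\xi\|\,\|\eta\|.$$
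Thus $\|A\|\le2\|\xi\|$.

For $n\ge1$, consider the martingale
$$N_n=\sum_{0\le k<n\wedge\tau}\big(V(X_{k+1})-PV(X_k)\big)=V(X_{n\wedge\tau})-PV(X_0)+\sum_{1\le k<n\wedge\tau}(V-PV)(X_k).$$
By (13) and the bound on $A$, we have $\|N_n\|\le4\|\xi\|$. Orthogonality of its increments and (12) give
$$\pi(\Gamma V)=\pi(K)\sup_n\|N_n\|^2<\infty.$$
Lemma 8(b), with $h=\Gamma V+\mathbf 1_K(PV)^2$, supplies $W$. This proves part (a).

### 5.3 Parts (b) and (c)

Part (b) follows from (1) and part (a) with $q=|g|$.

For (c), note that $\psi$ is an increasing bijection of $[0,\infty)$ and that $\psi(v)/v$ is nondecreasing. Hence $\psi(\varepsilon v)\le\varepsilon\psi(v)$ for $\varepsilon\le1$, and $C\psi(v)\le\psi(Cv)$ for $C\ge1$. Also $\psi(\sqrt n)\sim\sqrt{n\log\log n}$.

Suppose that $S_n=O(\sqrt{n\log\log n})$ a.s. By (1) and the LIL for $M_n$, we get $g(X_n)=O(\psi(\sqrt n))$. So $q=\psi^{-1}(|g|)$ satisfies $q(X_n)=O(\sqrt n)$. Part (a) gives a Lyapunov function with $|g|\le\psi(V)$.

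If $|g|\le\psi(V)$, then part (a) gives $g(X_n)=o(\sqrt{n\log\log n})$ a.s. The ASIP therefore passes from $M_n$ to $S_n$. The ASIP implies the LIL, which implies $S_n=O(\sqrt{n\log\log n})$. ∎

## 6. Proof of Theorem 4

Fix $z\in K$. Let $T\ge0$ be the hitting time of $z$, and let $\tau\ge1$ be the return time. The function $g(x)=\mathbb E_xS_T$ is a solution with $g(z)=0$ [GI, Theorem 1]. Under $\mathbb P_z$, the Markov property gives
$$M_{n\wedge\tau}=S_{n\wedge\tau}+g(X_{n\wedge\tau})=\mathbb E_z(S_\tau\mid X_0,\dots,X_n).$$
By (12), applied to the set $\{z\}$,
$$\pi(\Gamma g)=\pi(z)\,\mathbb E_zS_\tau^2\quad\text{in }[0,\infty].\tag{14}$$

The last inequality in (4) can be satisfied exactly when $h=\Gamma V_++\Gamma V_-+\Gamma U$ is integrable. One direction follows from Lemma 8(a), since $K$ is finite. For the other, take $W(x)=\mathbb E_x\sum_{k<T}h(X_k)$.

**Sufficiency.** Let $(V,w)$ be one of $(V_+,f)$, $(V_-,-f)$ and $(U,0)$. Put $b=\max_K(PV-V+w)^+$. Under $\mathbb P_z$, for $n\le\tau$,
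$$V(X_n)+\sum_{k<n}w(X_k)\le V(z)+\sum_{k<n}\big(V(X_{k+1})-PV(X_k)\big)+b\sum_{k<\tau}\mathbf 1_K(X_k).$$
The martingale on the right, stopped at $\tau$, is bounded in $L^2$ by (12). Its supremum is therefore in $L^2$. The last sum has geometric tails, because $K$ is finite and the chain is irreducible. So there is a nonnegative $R\in L^2(\mathbb P_z)$ with
$$V_\pm(X_n)\pm S_n\le R,\qquad U(X_n)\le R\qquad(0\le n\le\tau).$$

Taking $n=\tau$ gives $S_\tau\in L^2$. By (14), $g$ has finite energy, and the CLT follows from (1).

By Doob's inequality we may enlarge $R$ so that $|M_n|\le R$ for $n\le\tau$. Since $g(X_n)=M_n-S_n$, we obtain for $n\le\tau$:

- $|g(X_n)|\le2R+\psi(R)\le\psi(3R)$ in case (b);
- $|g(X_n)|\le2R$ in case (c).

Put $q=\psi^{-1}(|g|)$ in case (b), and $q=|g|$ in case (c). The maxima of $q$ over successive cycles from $z$ are i.i.d. and square integrable. The $k$-th maximum is therefore $o(\sqrt k)$ a.s. At most $n+1$ cycles have begun by time $n$, so $q(X_n)=o(\sqrt n)$ a.s. Theorem 3 now gives the LIL in case (b), and MA in case (c).

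**Necessity.** In each case $g$ has finite energy, for the following reasons.

- The CLT implies $\mathbb E_zS_\tau^2<\infty$, by [GW2].
- Under the LIL, the partial sums of the i.i.d. cycle sums are $O(\sqrt{k\log\log k})$ a.s., since the $k$-th return time is asymptotic to $k/\pi(z)$. Strassen's converse to the LIL [Str] says that this forces $\mathbb E_zS_\tau^2<\infty$.
- MA implies the CLT. By uniqueness of tame solutions, the solution in MA is $g$ up to a constant.

For (a), take $V_\pm=\pm g$ and $U=0$.

For (b) and (c), the corresponding function $q$ satisfies $q(X_n)=O(\sqrt n)$, as in Section 5.3. The construction of Section 5.2, with the set $\{z\}$, gives a finite-energy function $V\ge q$ with $PV\le V$ off $z$. In case (b), take $V_\pm=\pm g$ and $U=V$. In case (c), take $V_\pm=V\pm g$ and $U=0$.

All these functions have finite energy, so a suitable $W$ exists. ∎

## 7. Sharpness and examples

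Let $\ell\ge2$ be an integer random variable with finite mean, and let $s$ be an independent uniform sign. From state $0$, the chain draws $(\ell,s)$ and moves to $(\ell,s,\ell)$. It then moves deterministically through $(\ell,s,i)$ for $i=\ell-1,\dots,1$, and returns to $0$. This chain is countable, irreducible and positive recurrent.

In each example we specify a tame $g$ with $g(0)=0$, and put $f=g-Pg$.

**Example 1: the moment conditions in Theorem 1 are sharp.** Take $g(\ell,s,i)=si$. Then $|f|\le1$, $S_\tau=s\ell$, and the cycle maximum of $|g|$ is $\ell$.

Let $p>1$, and let $w\ge0$ be any nondecreasing function with $w(x)=o(x^{p-1})$. Choose increasing integers $\ell_j\ge2$ with $1+w(\ell_j)\le2^{-j}\ell_j^{p-1}$. Give $\ell_j$ probability proportional to $\ell_j^{-p}$. Then $\mathbb E[\ell(1+w(\ell))]<\infty$ and $\mathbb E\ell^p=\infty$. Therefore
$$\pi\big(|f|\,w(|g|)\big)<\infty,\qquad\text{but}\qquad\limsup_n|S_n-M_n|/n^{1/p}=\infty\ \text{ a.s.},$$
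by the Borel–Cantelli lemma. For $p=2$ we have $\mathbb E_0S_\tau^2=\infty$, so both the CLT and the LIL fail.

**Example 2: Theorem 1 goes beyond (GI) and (DR).** Suppose that $\mathbb E\ell^{3/2}=\infty$. Take $g(\ell,s,\ell)=s$, and $g(\ell,s,i)=\sqrt\ell$ for $i<\ell$. Then $f=s-\sqrt\ell$ at $i=\ell$, $f=\sqrt\ell$ at $i=1$, and $f=0$ elsewhere. So $fg$ is integrable, and Theorem 1 applies with $\sigma^2=\pi(0)>0$.

However, $g\ge-1$ and $\pi g=\infty$. By uniqueness, no solution is integrable, so (GI) fails. Moreover, truncating $g$ and using the ergodic theorem shows that
$$G_tf=g-(1-t)\sum_{n\ge0}t^nP^{n+1}g\longrightarrow-\infty$$
pointwise as $t\uparrow1$. Since $f<0$ at $i=\ell$, Fatou's lemma shows that (2) fails. Hence (DR) fails too.

**Example 3: the three criteria in Theorem 4 are distinct.** Take $g(\ell,s,\ell)=s$, and $g(\ell,s,i)=\min(i,\ell-i)$ for $i<\ell$. Then $f$ is bounded and $\pi(\Gamma g)=\pi(0)$, so the CLT always holds. The cycle maximum of $|g|$ is $\lfloor\ell/2\rfloor$. By Theorem 3 and the Borel–Cantelli lemma, the LIL holds exactly when $\mathbb E[\ell^2/\log\log(\ell\vee e^e)]<\infty$. MA holds exactly when $\mathbb E\ell^2<\infty$.

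## References

[BPP] D. Barrera, C. Peligrad, M. Peligrad, On the functional CLT for stationary Markov chains started at a point, *Stochastic Process. Appl.* 126 (2016).

[BRZ] A. Brown, J. S. Rosenthal, Q. Zhou, Markov chain CLTs: resolving open problems, arXiv:2609.07819 (2026).

[Ch] X. Chen, *Limit theorems for functionals of ergodic Markov chains with general state space*, Mem. Amer. Math. Soc. 139 (1999), no. 664.

[C1] C. Cuny, A compact LIL for martingales in 2-smooth Banach spaces with applications, *Bernoulli* 21 (2015).

[C2] C. Cuny, Invariance principles under the Maxwell–Woodroofe condition in Banach spaces, *Ann. Probab.* 45 (2017).

[Da] B. Davis, On the integrability of the martingale square function, *Israel J. Math.* 8 (1970).

[DMP] J. Dedecker, F. Merlevède, M. Peligrad, A quenched weak invariance principle, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014).

[DR] J. Dedecker, E. Rio, On the functional central limit theorem for stationary processes, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).

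[Du] O. Durieu, Independence of four projective criteria for the weak invariance principle, *ALEA* 5 (2009).

[DV] O. Durieu, D. Volný, Comparison between criteria leading to the weak invariance principle, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

[Gi] D. Giraudo, Integrability conditions on coboundary and transfer function for limit theorems, arXiv:1505.05763.

[GI] P. W. Glynn, A. Infanger, Solving Poisson's equation: existence, uniqueness, martingale structure, and CLT, arXiv:2202.10404 (2022). Numbering refers to this version. A revised version appeared in *Stochastic Systems*, doi:10.1287/stsy.2022.0001.

[GM] P. W. Glynn, S. P. Meyn, A Liapounov bound for solutions of the Poisson equation, *Ann. Probab.* 24 (1996).

[GW1] P. W. Glynn, W. Whitt, Limit theorems for cumulative processes, *Stochastic Process. Appl.* 47 (1993).

[GW2] P. W. Glynn, W. Whitt, Necessary conditions in limit theorems for cumulative processes, *Stochastic Process. Appl.* 98 (2002).

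[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[Ko] J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967).

[KV] C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986).

[OB] G. L. O'Brien, The occurrence of large values in stationary sequences, *Z. Wahrsch. Verw. Gebiete* 61 (1982).

[R] E. Rio, The functional law of the iterated logarithm for stationary strongly mixing sequences, *Ann. Probab.* 23 (1995).

[Sto] W. F. Stout, The Hartman–Wintner law of the iterated logarithm for martingales, *Ann. Math. Statist.* 41 (1970).

[Str] V. Strassen, A converse to the law of the iterated logarithm, *Z. Wahrsch. Verw. Gebiete* 4 (1966).

[VS] D. Volný, P. Samek, On the invariance principle and the law of iterated logarithm for stationary processes, in *Mathematical Physics and Stochastic Analysis*, World Scientific, 2000.

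[ZW] O. Zhao, M. Woodroofe, Law of the iterated logarithm for stationary processes, *Ann. Probab.* 36 (2008).
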